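\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\thethm}{\Alph{thm}}
\begin{document}

\title{Superbridge index of connected sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin bounded the superbridge index of a connected sum by the braid indices of
its summands, and gave a second bound for sums of torus knots. We prove both
bounds by joining two arcs at their endpoints and counting local extrema. For
the first bound, the braids are laid along a twisted cubic, and the only
analysis needed is Rolle's theorem.
\end{abstract}
\maketitle

\section{Introduction}

All knots and arcs in this paper are piecewise smooth and embedded in
$\mathbb R^3$, and knot types are taken up to ambient isotopy. A nonzero vector
$\vec v=(v_1,v_2,v_3)$ defines a height function $X\mapsto\vec v\cdot X$. Let
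$b_{\vec v}(K)$ count its local maxima on a knot $K$, where a level subarc with
lower points on both sides counts as one maximum. The {\em superbridge
number\/} of $K$ is $s(K)=\max_{\vec v}b_{\vec v}(K)$, and Kuiper's
{\em superbridge index\/} $s[K]$ is the least value of $s$ on the knot type of
$K$. We write $b[K]$ for the bridge index and $\beta[K]$ for the braid index.
The following results are from \cite{kuiper} and \cite{schubert}.

\begin{thm}[Kuiper]\label{thm:kuiper}
Every nontrivial knot satisfies $b[K]<s[K]\le2\beta[K]$. A torus knot of type
$(p,q)$ with $2\le p<q$ has $s[K]=\min\{2p,q\}$.
\end{thm}

\begin{thm}[Schubert]\label{thm:schubert}
The bridge index satisfies $b[K_1\sharp K_2]=b[K_1]+b[K_2]-1$. A torus knot of
type $(p,q)$ with $2\le p<q$ has $b[K]=p$.
\end{thm}

Looking for an analogue of Schubert's formula, Jin~\cite{jin-comp} proved
Theorems~\ref{thm:braid} and~\ref{thm:torus} below. His proof, the only one we
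know of, starts from Kuiper's closed braids near the curve
$(\cos t,\sin t,\cos^2t)$. It determines the directions in which this curve has
two maxima and locates those maxima. It then controls the perturbed braids by
polynomial approximation and continuity of roots, and follows a singular knot
through several deformations, treating different regions of the sphere of
directions separately. We replace these steps by the signs of two derivatives,
one shear and a parity argument. In particular, our proof of
Theorem~\ref{thm:braid} does not use Theorem~\ref{thm:kuiper} or
Theorem~\ref{thm:schubert}.

Several ideas come from earlier work. Running a braid along a curve with few
critical points is due to Kuiper~\cite{kuiper}. Adams et al.~\cite{adams-sb}
confined the crossings to a subarc with at most two critical points in their
proof of $s[K]\le3b[K]-1$. The use of linear maps to separate the bad
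directions of the two summands is Jin's~\cite{jin-comp}, and so is the polygon
in Section~\ref{sec:torus}~\cite{jin-poly}. Composing knots after deleting an
outer edge or arc is a familiar device for the stick number and the spiral
index~\cite{adams-stick,adams-spiral}.

\section{Theorems}\label{sec:theorems}
\renewcommand{\thethm}{\arabic{thm}}
\setcounter{thm}{0}

Throughout, $K_1\sharp K_2$ is the connected sum for an arbitrary choice of
orientations, and torus knots may have either handedness.

\begin{thm}[Jin]\label{thm:braid}
For all knots $K_1$ and $K_2$,
$$s[K_1\sharp K_2]\le
\max\{2\beta[K_1]+\beta[K_2],\ \beta[K_1]+2\beta[K_2]\}-1.$$
\end{thm}

\begin{thm}[Jin]\label{thm:torus}
For all nontrivial torus knots $K_1$ and $K_2$,
$$s[K_1\sharp K_2]\le\max\{s[K_1]+b[K_2],\ b[K_1]+s[K_2]\}-1.$$
\end{thm}

We deduce both from one statement about arcs. Let $e_{\vec v}(A)$ be the number
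of interior points of an arc $A$ at which the height has a local extremum. When
this number is finite, maxima and minima alternate along $A$. The same notation
applies to a knot $K$, and then $e_{\vec v}(K)=2b_{\vec v}(K)$ whenever the left
side is finite.

A property holds for {\em generic\/} $\vec v$ if it holds outside finitely many
planes through the origin. Local maxima survive a small change of $\vec v$, so
an upper bound on $b_{\vec v}(K)$ for generic $\vec v$ is an upper bound on
$s(K)$.

Put $P=(-1,0,0)$ and $Q=(1,0,0)$. An {\em $(n,m)$-arc for $K$\/} is an arc $A$
from $P$ to $Q$, with interior in the half-space $y<0$, such that $A\cup PQ$
has the knot type of $K$ and, for generic $\vec v$,
\begin{align}
e_{\vec v}(A)&\le2m-2,\label{eq:all}\\
e_{\vec v}(A)&\le2n-1\quad\text{if }|v_2|\ge|v_3|.\label{eq:good}
\end{align}

\begin{thm}\label{thm:arcs}
If $K_i$ has an $(n_i,m_i)$-arc for $i=1,2$, then
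$$s[K_1\sharp K_2]\le\max\{m_1+n_2,\ n_1+m_2\}-1.$$
\end{thm}

Sections~\ref{sec:braids} and~\ref{sec:torus} construct the arcs, and the
theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:torus} is
needed only for Theorem~\ref{thm:torus}.

\section{Closed braids}\label{sec:braids}

\begin{lem}\label{lem:braid}
If a knot $K$ is the closure of an $n$-braid, it has an $(n,2n)$-arc.
\end{lem}

\noindent{\bf Proof:}
Present the braid as the disjoint graphs of smooth maps
$(u_j,w_j)\colon\mathbb R\to\mathbb R^2$, $1\le j\le n$. We may assume that on
each of the rays $x\le-1/2$ and $x\ge1/2$ these maps are constant, with values
$(0,0),(1,0),\dots,(n-1,0)$ in some order. For small $\varepsilon>0$, the
regions
$$x^2-1+k\varepsilon\le y\le-k\varepsilon,\qquad k=0,\dots,n-1,$$
of the $xy$-plane are bounded by $n$ nested curves, each made of a parabolic
arc and a segment parallel to the $x$-axis. Over $|x|\le1/2$, replace the
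parabolic arcs by the braid
$(x,\,x^2-1+\varepsilon u_j(x),\,\varepsilon w_j(x))$. This is the usual picture
of the closed braid. Its outermost segment is $PQ$, and the rest lies in $y<0$.

Now apply the diffeomorphism $(x,y,z)\mapsto(x,y,z+xy/6)$. It preserves the
knot type and the coordinate $y$, fixes $PQ$, and keeps the other segments
straight and parallel to the $x$-axis. Delete the interior of $PQ$ and call the
remaining arc $A$. It consists of $n-1$ segments and $n$ smooth strands
$$\gamma_j(x)=\Bigl(x,\ x^2-1,\ \frac{x^3-x}6\Bigr)
+\varepsilon\Bigl(0,\ u_j(x),\ w_j(x)+\frac{x\,u_j(x)}6\Bigr),$$
each defined on a subinterval of $[-1,1]$. These pieces meet at $2n-2$ corners.

Let $v_1v_3\ne0$, and scale $\vec v$ so that $\max\{|v_2|,|v_3|\}=1$. The height
$f=\vec v\cdot\gamma_j$ satisfies
$$f''(x)=2v_2+v_3x+O(\varepsilon),\qquad f'''(x)=v_3+O(\varepsilon),$$
uniformly in $j$, $x$ and $\vec v$. Fix $\varepsilon$ so that both error terms
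are less than $1$ in absolute value. Then $f''$ has the sign of $v_2$ everywhere
if $|v_2|=1$, and $f'''$ has no zero if $|v_3|=1$. In either case, Rolle's
theorem allows at most two critical points on each strand. Adding the corners
gives $e_{\vec v}(A)\le2n+(2n-2)$, which is \eqref{eq:all} with $m=2n$.

Suppose $|v_2|\ge|v_3|$. Since $e_{-\vec v}=e_{\vec v}$, we may take $v_2=1$.
Then the height is strictly convex on every strand, so the interior maxima of
$A$ can only be the higher endpoints of the $n-1$ segments. As maxima and
minima alternate, there are at most $n$ interior minima. This gives
\eqref{eq:good}.\qed

\section{Polygonal torus knots}\label{sec:torus}

\begin{lem}\label{lem:torus}
A torus knot of type $(p,q)$ with $2\le p<q<2p$ has a $(p,q)$-arc.
\end{lem}

\noindent{\bf Proof:}
The reflection $z\mapsto-z$ preserves \eqref{eq:all} and \eqref{eq:good}, so it
is enough to treat one handedness. Put $\theta=\pi p/q\in(\pi/2,\pi)$ and choose
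$\delta$ with $0<2\delta<\pi-\theta$. Following \cite{jin-poly}, let $T$ be the
closed polygon with the $2q$ vertices
$$V_k=(\sin t_k,\ \cos t_k,\ (-1)^k),\qquad
t_k=(k-\tfrac12)\theta+(-1)^k\delta,\qquad k\bmod 2q.$$
With $\omega_k=t_{k+1}-t_k=\theta-2(-1)^k\delta\in(0,\pi)$ and
$\ell_k=2\sin(\omega_k/2)$, its edge vectors are
$$E_k=V_{k+1}-V_k=(\ell_k\cos k\theta,\ -\ell_k\sin k\theta,\ -2(-1)^k).$$
The edge $V_kV_{k+1}$ lies on the annulus
$$x^2+y^2=1-(1-z^2)\sin^2(\omega_k/2),\qquad|z|\le1.$$
The annulus for even $k$ surrounds the one for odd $k$. They meet only along
their boundary circles and form an unknotted torus. On each annulus the $q$
edges are distinct rotations of one edge about the $z$-axis, so they are
disjoint. The polygon goes $p$ times around this axis, and $q$ times down the
outer annulus and up the inner one. Hence $T$ is a torus knot of type $(p,q)$.

Delete the outer edge $V_0V_1$. Prolong its two neighbors beyond $V_0$ and
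$V_1$, in the respective directions
$$E_{-1}=(\ell_1\cos\theta,\ \ell_1\sin\theta,\ 2),\qquad
-E_1=(-\ell_1\cos\theta,\ \ell_1\sin\theta,\ -2),$$
until they reach the plane $y=2$. The half-turn about the $y$-axis exchanges the
two extensions. Since $\sin t_0<0$ and $\cos\theta<0$, they end at points
$P'=(-\xi,2,\zeta)$ and $Q'=(\xi,2,-\zeta)$ with $\xi>0$. We obtain an arc $A'$
with $2q-1$ edges whose interior lies in $y<2$.

The outer annulus and the unit disks at $z=\pm1$ bound a ball which contains $T$
and has $V_0V_1$ on its boundary. The path $V_0P'Q'V_1$ meets this ball only at
its endpoints. Thus $A'\cup P'Q'$ is a connected sum of $T$ and the
quadrilateral $V_0P'Q'V_1$. Quadrilaterals are unknotted, so $A'\cup P'Q'$ has
the type of $T$.

Choose $\tau$ with $0<2\tau<2\theta-\pi$, and then $\mu>0$ with
$2\mu<\ell_k\sin\tau$ for all $k$. The orientation-preserving affine map
$$(x,y,z)\mapsto\bigl(x/\xi,\ y-2,\ \mu(z+\zeta x/\xi)\bigr)$$
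takes $A'$ to an arc $A$ joining $P$ and $Q$, with interior in $y<0$. It has
$2q-2$ interior vertices, so \eqref{eq:all} holds with $m=q$.

It remains to check \eqref{eq:good}. Let $\vec v$ be generic with
$|v_2|\ge|v_3|$. Up to a constant, the height on $A$ pulls back to the height on
$A'$ defined by a vector $\vec w=(a,v_2,\mu v_3)$. Put
$r=(a^2+v_2^2)^{1/2}\ge|v_3|$. For some angle $\varphi$ we have
$$\vec w\cdot E_k=r\ell_k\bigl(\cos(k\theta+\varphi)+\eta_k\bigr),\qquad
|\eta_k|\le2\mu/\ell_k<\sin\tau.$$
So there is a number $\alpha_k$ within $\tau$ of $k\theta+\varphi$ such that
$\cos\alpha_k$ has the sign of $\vec w\cdot E_k$. Indeed, if
$|\cos(k\theta+\varphi)|\ge\sin\tau$ we take $\alpha_k=k\theta+\varphi$.
Otherwise a zero of the cosine is closer than $\tau$, and both signs are
available. Since $2\tau<\theta$, we have $\alpha_1<\dots<\alpha_{2q-1}$, and
$$\alpha_{2q-1}-\alpha_1\le(2q-2)\theta+2\tau<(2p-1)\pi.$$
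The cosine changes sign at most $2p-1$ times on such an interval. The interior
extrema correspond to the sign changes of the sequence
$\vec w\cdot E_1,\dots,\vec w\cdot E_{2q-1}$, so $e_{\vec v}(A)\le2p-1$.\qed

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:arcs}}
Let $A_i$ be an $(n_i,m_i)$-arc for $K_i$. The two linear maps
$$\phi_\pm(x,y,z)=(\pm x,\ -y,\ 2y\mp z)$$
have determinant $1$ and carry the half-space $y<0$ to $y>0$. One fixes $P$ and
$Q$, and the other exchanges them. Hence $K=A_1\cup\phi_\pm(A_2)$ is a connected
sum of $K_1$ and $K_2$ along the plane $y=0$, and the two signs give the two
relative orientations.

Let $\vec v$ be generic. The height on $\phi_\pm(A_2)$ pulls back to the height
on $A_2$ defined by $\vec w=(\pm v_1,\,2v_3-v_2,\,\mp v_3)$. Allowing for
extrema at $P$ and $Q$, we get
$$2b_{\vec v}(K)\le e_{\vec v}(A_1)+e_{\vec w}(A_2)+2.$$
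Either $|v_2|\ge|v_3|$ or $|2v_3-v_2|\ge|v_3|$. So \eqref{eq:good} applies to at
least one of the two arcs, and \eqref{eq:all} applies to the other. Therefore
$$2b_{\vec v}(K)\le2\max\{m_1+n_2,\ n_1+m_2\}-1.$$
The left side is even, so $b_{\vec v}(K)\le\max\{m_1+n_2,\ n_1+m_2\}-1$.\qed

\subsection*{Proof of Theorem~\ref{thm:braid}}
By Lemma~\ref{lem:braid}, we may take $n_i=\beta[K_i]$ and $m_i=2\beta[K_i]$ in
Theorem~\ref{thm:arcs}.\qed

\subsection*{Proof of Theorem~\ref{thm:torus}}
A torus knot $K$ of type $(p,q)$ with $2\le p<q$ is a closed $p$-braid. By
Lemma~\ref{lem:braid} when $q\ge2p$, and by Lemma~\ref{lem:torus} when $q<2p$,
it has a $(p,\min\{2p,q\})$-arc. By Theorems~\ref{thm:kuiper}
and~\ref{thm:schubert}, this is a $(b[K],s[K])$-arc. Now apply
Theorem~\ref{thm:arcs}.\qed

\end{document}
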